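\documentclass[a4paper,10pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{ex}[Def]{Example}
\newtheorem{rem}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[Def]{Proposition}
\newtheorem{thm}[Def]{Theorem}
\newtheorem{lem}[Def]{Lemma}
\newtheorem{cor}[Def]{Corollary}
\newtheorem*{qu}{Question}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\pp}{{\mathbb P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\pt}{\mathrm{pt}}

\title[Real-fibered maps and stable birational types]{Real-fibered maps and the stable birational types of hyperbolic hypersurfaces}
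\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Ahlfors, the real curves with a real-fibered morphism to the projective line are the separating ones. We determine, in every dimension and up to stable birational equivalence, which real varieties are real-fibered over a projective space. The only obstruction is the absence of a smooth real point. More precisely, every real variety with a smooth real point is stably birational to a hyperbolic hypersurface. In particular, every formally real function field over $\R$ becomes a totally real extension of a rational function field once finitely many variables are adjoined.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The subject of this article is the existence of maps to projective space whose fibers over real points are entirely real. Such maps appear in the conformal theory of bordered Riemann surfaces and, as linear projections, in the theory of hyperbolic polynomials. Throughout, varieties are integral, separated and of finite type over $\R$.

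\begin{Def}
Let $X'$ be a variety with a smooth real point. A dominant, generically finite rational map $X\dashrightarrow X'$ is \emph{real-fibered} if, outside a proper Zariski closed subset of $X'$, the fiber over each real point consists of real points. Equivalently, $\R(X)/\R(X')$ is \emph{totally real}: every ordering of $\R(X')$ has $[\R(X):\R(X')]$ extensions.
\end{Def}

A smooth projective curve $C$ has a real-fibered map to $\pp^1$ if and only if $C(\C)\setminus C(\R)$ is disconnected \cite[\S4.2]{Ahl}, see also \cite{Gab,KSh}. In dimension $n\geq2$, Kummer and Shamovich showed that the real part of a smooth variety with a real-fibered \emph{morphism} to $\pp^n$ is a union of spheres and real projective spaces \cite[Cor.~2.20]{KS}. Kummer, Le Texier and Manzaroli raised the problem of finding an analogue of Ahlfors' theorem in higher dimension, and classified the del Pezzo surfaces admitting such morphisms \cite{KLM}. We solve this problem up to stable birational equivalence.

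\begin{thm}\label{thm:A}
A variety $X$ of dimension $n$ has a smooth real point if and only if there is a real-fibered rational map $X\times\pp^a\dashrightarrow\pp^{n+a}$ for some $a\geq0$.
\end{thm}

\begin{cor}
Let $K$ be a formally real, finitely generated extension of $\R$. For some $a$, the field $K(t_1,\ldots,t_a)$ is a totally real finite extension of a purely transcendental extension of $\R$.
\end{cor}

Thus the obstruction in Ahlfors' theorem disappears after stabilisation, and no other takes its place. The most studied real-fibered maps are projections of hypersurfaces, see \cite{HV,SV}.

\begin{Def}
A hypersurface in $\pp^N$ is \emph{hyperbolic} if there is a real point outside it such that every real line through this point meets the hypersurface only in real points.
\end{Def}

\begin{thm}\label{thm:B}
Every variety with a smooth real point is stably birational over $\R$ to an irreducible hyperbolic hypersurface.
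\end{thm}

Hence no stable birational invariant distinguishes hyperbolic hypersurfaces from arbitrary varieties with a smooth real point. For example, every real abelian variety is the Albanese variety of a desingularisation of a hyperbolic hypersurface. The factor $\pp^a$ cannot be omitted, as non-separating curves and Example~\ref{ex:quartic} show. Our hypersurfaces are in general singular, and we do not decide which smooth varieties carry a real-fibered morphism.

The article has the following structure. In Section~\ref{sec:pre} we extend the problem from varieties to semialgebraic sets, and show that it is insensitive to fibrations with star-shaped fibers. Section~\ref{sec:sys} provides one totally real fiber on $X$. In Section~\ref{sec:cube} we thicken $X(\R)$ to a union of boxes which touch along walls. In Section~\ref{sec:curves} we join these boxes to a totally real fiber and sweep out the result by convex families of curves. In Section~\ref{sec:div} we sweep out the curves by convex families of totally real divisors, which proves Theorem~\ref{thm:A}. Theorem~\ref{thm:B} is deduced in Section~\ref{sec:hyp}. Besides standard differential topology, the proof borrows Scheiderer's argument for totally real divisors \cite{Sch}, the Anders\'en--Lempert method \cite{AL}, and the construction of Bernstein--Szeg\H{o} polynomials \cite[\S2.6]{Sze}.

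\section{Preliminaries and notation}\label{sec:pre}
For varieties with smooth real points, write $X\succeq X'$ if there is a real-fibered rational map $X\times\A^a\dashrightarrow X'\times\A^b$ for some $a,b$. This relation is transitive and depends only on stable birational types. We also apply it to function fields and to geometrically integral varieties over them. Theorem~\ref{thm:A} asserts that $X\succeq\pt$.

\subsection*{Sums of squares}
Let $K$ be a formally real function field, $\Lambda$ an \'etale $K$-algebra of dimension $r$, and $L\subset\Lambda$ a $K$-subspace containing a unit. For $m\geq r+2$ put
\[G_m(L)=\{u\in\Lambda^m:\ q(u)\in L\},\qquad q(u)=u_1^2+\cdots+u_m^2 .\]
This is geometrically integral over $K$, because $q$ is flat with geometrically integral fibers. An ordering of $\Lambda$ means an ordering of one of its factors.

\begin{lem}\label{lem:gram}
Suppose that $L$ contains a totally positive unit. Then $G_m(L)$ is $K$-rational for large $m$, and $G_m(L)\succeq K$ for every $m\geq r+2$.
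\end{lem}
\begin{proof}
The first claim follows by the classical projection from a linear subspace. By Artin's theorem the unit equals $q(u^0)$ for some $u^0\in\Lambda^{m_0}$. For $m\geq rm_0$, write the first $r$ blocks of length $m_0$ of $u$ as $z_ju^0+u'_j$, with $u'_j$ in a fixed complement of $Ku^0$. Modulo $L$, the element $q(u)$ is affine in $z\in K^r$, with linear part $2\sum z_j\langle u^0,u_j'\rangle$. The map $\langle u^0,\cdot\rangle$ is onto $\Lambda$ and sends $u^0$ into $L$. So for general $u'_j$ the linear part is onto $\Lambda/L$, and $G_m(L)$ is birational to an affine bundle over an affine space.

Now view $u$ as an $m\times r$ matrix $U$. Then $q(u)$ is the image of $S=U^TU$ under the multiplication $\operatorname{Sym}^2\Lambda\to\Lambda$. Let $\mathcal S$ be the preimage of $L$ in $\operatorname{Sym}^2\Lambda$. Its generic element $S$ is nondegenerate, as one sees by splitting $\Lambda$. Take $m'\geq m$ with $G_{m'}(L)$ rational, and let $G$ be the generic fiber of $G_m(L)\times_{\mathcal S}G_{m'}(L)\to\mathcal S$. Choosing the columns one at a time exhibits $\{U^TU=S\}$ as a tower of smooth affine quadrics.

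Over the function field of $G_m(L)$, the quadrics in the tower for $m'$ have points, by Witt's extension theorem. So $G$ is rational over $G_m(L)$. Over the function field of $G_{m'}(L)$, the matrix $S$ is totally positive definite. Hence each quadric in the tower for $m$ is a sphere with a rational centre and a totally positive squared radius, and projection from the centre is a real-fibered double cover of a projective space. Therefore $G_m(L)\succeq G\succeq G_{m'}(L)\succeq K$.
\end{proof}

\subsection*{Regions}
A \emph{region} $(V,\Omega)$ is a variety $V$ with a semialgebraic set $\Omega\subset V(\R)$ of dimension $\dim V$. It determines a nonempty set $\tilde\Omega$ of orderings of $K=\R(V)$ \cite[Ch.~7]{BCR}. Only $\tilde\Omega$ matters, so subsets of smaller dimension are ignored.

A pair $(\Lambda,L)$ \emph{presents} the region if $L$ contains a unit that is positive at all orderings of $\Lambda$ above $\tilde\Omega$, and all orderings of the function fields of the $G_m(L)$ lie above $\tilde\Omega$. Presentations exist. Indeed, a semialgebraic set is generically a finite union of basic open sets. Adjoining square roots thus gives a product $\Lambda_0$ of formally real fields whose orderings cover exactly the complement of $\tilde\Omega$, and we may take $\Lambda=K\times\Lambda_0$ and $L=K\cdot(1,-1)$.

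\begin{Def}
We write $X\succeq(V,\Omega)$ if $X\succeq G_m(L)$ for some presentation and some $m$.
\end{Def}

In this case $X\succeq G_{m'}(L')$ for every presentation $L'$ and all large $m'$. For by Lemma~\ref{lem:gram}, the product $G_m(L)\times_KG_{m'}(L')$ is rational over $G_m(L)$ and is $\succeq G_{m'}(L')$.

\begin{prop}\label{prop:rules}
\begin{enumerate}
\item $X\succeq(V,V(\R))$ if and only if $X\succeq V$.
\item Let $f:V'\to V$ be dominant and generically finite, and let its fibers over general points of $\Omega$ consist of real points. If $X\succeq(V',f^{-1}\Omega)$, then $X\succeq(V,\Omega)$.
\item Let $\Omega'\subset\Omega\times\R^p$ be semialgebraic and $\sigma:V\dashrightarrow\A^p$ rational. Suppose that the general fiber of $\Omega'$ over $\Omega$ is star-shaped about $\sigma$ and contains $\sigma$ in its interior. Then $X\succeq(V\times\A^p,\Omega')$ if and only if $X\succeq(V,\Omega)$.
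\end{enumerate}
\end{prop}
\begin{proof}
For (1) take $\Lambda=L=K$. For (2), if $L$ presents $\Omega$, then $L\otimes\R(V')$ presents $f^{-1}\Omega$, and $G_m(L)_{\R(V')}\to G_m(L)$ is real-fibered.

For (3), assume first $p=1$, so that $\Omega'=\{\alpha<y<\beta\}$ with semialgebraic functions $\alpha,\beta$ on $\Omega$, possibly infinite. The case $\Omega'=\Omega\times\R$ is clear. Otherwise choose, as for $\Lambda_0$, products $\Lambda_\alpha,\Lambda_\beta$ of formally real finite extensions of $K$ whose orderings cover exactly the finite parts of the graphs of $\alpha$ and $\beta$. In $\Lambda=K\times\Lambda_0\times\Lambda_\alpha\times\Lambda_\beta$ put
\[\lambda_0=(1,-1,-\alpha,\beta),\qquad\lambda_1=(0,0,1,-1).\]
Over a real closed extension of $K$, the element $c_0\lambda_0+c_1\lambda_1$ is totally positive exactly when $c_0>0$, the induced ordering lies in $\tilde\Omega$, and $\alpha<c_1/c_0<\beta$. So $L=K\lambda_0+K\lambda_1$ presents $\Omega$, with unit $\lambda_0+\sigma\lambda_1$, and $L'=K(y)(\lambda_0+y\lambda_1)$ presents $\Omega'$. The varieties $G_m(L)$ and $G_m(L')$ have the same function field. For general $p$, the lines through $\sigma$ turn $\Omega'$ birationally into a family of intervals over $\Omega\times\R^{p-1}$.
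\end{proof}

\begin{rem}\label{rem:SW}
The sections $\sigma$ will come from the following fact. If $Z$ is a compact set of real points of an affine variety, then every relatively open subset of $Z\times\R^p$ with nonempty convex fibers contains the graph of a polynomial map. This follows from a partition of unity and the Stone--Weierstrass theorem.
\end{rem}

\subsection*{Vector fields}
Let $\Omega$ be a closed subset of a manifold. A vector $\Theta$ at $\omega\in\Omega$ \emph{points into} $\Omega$ if, in a chart, $\omega'+\tau\Theta'\in\Omega$ for all $\omega'\in\Omega$ near $\omega$, all $\Theta'$ near $\Theta$ and all small $\tau\geq0$. This condition is independent of the chart, open in $(\omega,\Theta)$ and convex in $\Theta$ \cite[\S2.4]{Cla}.

Let $M$ be a closed manifold. We call a compact set $\Omega\subset M\times\R^p$ \emph{contractible over $M$} if there are a smooth map $\sigma:M\to\R^p$ with graph in the interior of $\Omega$ and a smooth vector field $\Theta$ with the following properties. It is tangent to the fibers $\R^p$, it points into $\Omega$ everywhere, its flow attracts $\Omega$ to the graph of $\sigma$, and
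\[\Theta(x,u)=\sigma(x)-u+O(|\sigma(x)-u|^2).\]
The property persists when $\Omega$ is moved by any diffeomorphism $C^1$-close to the identity.

\begin{lem}\label{lem:flow}
Let $X$ be smooth and affine with $M=X(\R)$ compact, and let $p\geq2$. If $\Omega\subset M\times\R^p$ is semialgebraic and contractible over $M$, then $X\succeq(X\times\A^p,\Omega)$.
\end{lem}
\begin{proof}
As in \cite{AL}, polynomial vector fields on $\R^p$ are sums of fields $a(u)e$, where $e\in\R^p$ and $a$ is affine along $e$. Indeed, in each positive degree the span of these fields is $\mathrm{GL}_p$-invariant. It contains nonzero fields with and without divergence, and the kernel and the image of the divergence are irreducible representations. For $c\in\R[X]$ and small $\tau$, the map $u\mapsto u+\tau c(x)a(u)e$ is birational over $X$. Approximate $\Theta$ by a polynomial field and apply Euler's scheme. This shows that each time-$\tau$ map $\Phi_\tau$ of $\Theta$ is, near $\Omega$, a $C^1$-limit of birational maps over $X$.

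We may assume $\Theta=\sigma-u$ near the graph of $\sigma$. Then $\sigma-u$ points into $\Phi_\tau(\Omega)$ for large $\tau$. Let $\Phi$ be a birational approximation of $\Phi_\tau$ and $\tilde\sigma$ a polynomial approximation of $\sigma$. The field $\tilde\sigma-u$ points into $\Phi(\Omega)$, so the fibers of $\Phi(\Omega)$ are star-shaped about $\tilde\sigma$. Now apply Proposition~\ref{prop:rules}(1) and (3).
\end{proof}

\section{Totally real fibers and systems of equations}\label{sec:sys}
We first choose a convenient model of our variety.

\begin{lem}\label{lem:model}
Every variety with a smooth real point is stably birational to a smooth affine variety $X$ of dimension $n\geq2$ with the following properties.
\begin{enumerate}
\item $M=X(\R)$ is compact and parallelizable.
\item There is a finite morphism $\pi:X\to\A^n$ whose fiber over $0$ is reduced, consists of real points $x_1,\ldots,x_d$, and meets every component of $M$.
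\end{enumerate}
\end{lem}
\begin{proof}
Remove an ample divisor without real points from a smooth projective model, and embed the result $X_0$ in $\A^r$ with $r>\dim X_0$. The quadric bundle
\[\{(x,\nu,s)\in X_0\times\A^r\times\A^1:\ \nu\perp T_xX_0,\ |\nu|^2+s^2=1\}\]
has a section, so it is rational over $X_0$. Its real part bounds a tubular neighbourhood in $\R^{r+1}$ and is therefore stably parallelizable. Its product with a circle satisfies (1). A smooth projective compactification $\bar X$ of this product has the same real part $M$, since $M$ is compact and dense in $\bar X(\R)$.

Let $\mathcal L$ be very ample on $\bar X$, with a section $h$ without real zeros. Choose sections $s_1,\ldots,s_{n-1}$ of powers of $\mathcal L$ which cut out a smooth, geometrically connected curve $C$ meeting all components of $M$. We now argue as in \cite[Thm.~2.7]{Sch}. Let $Z$ be a sum of more than $2g(C)$ distinct real points which meets all components of $C(\R)$ and has degree $j\deg\mathcal L|_C$ for some $j$. The real Abel map is a submersion at $Z$, and torsion is dense in $\operatorname{Pic}^0(C)(\R)$. After moving $Z$ we thus have $kZ\sim kj\mathcal L|_C$ for some arbitrarily large $k$. The Abel map is also a submersion at $kZ$. The tangent space to its fiber contains a vector which gives the $k$ copies of each point distinct velocities with sum zero. So $kZ$ is equivalent to a reduced totally real divisor nearby. For large $k$ this divisor is cut out by a section $s_n$ on $\bar X$.

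The sections $h,s_1,\ldots,s_n$ have no common zero. Take $X=\bar X\setminus\{h=0\}$, and let $\pi_l$ be $s_l$ divided by the appropriate power of $h$.
\end{proof}

Fix such an $X$ and a triangulation of $M$ with vertices $1,\ldots,f$. Put $Y=X\times\A^f$ and $N=n+f$. Write $z=(x,b)$ for points of $Y$, and extend $\pi$ to $Y\to\A^N$ by $\pi_{n+a}=b_a$. We fix a closed embedding of $Y$ in an affine space and an orientation of $Y(\R)$.

By the Quillen--Suslin theorem, $\R[Y]$ is a free $\R[\pi]$-module with a basis $e_1=1,e_2,\ldots,e_d$. Give each $\pi_l$ weight $1$, and give $e_2,\ldots,e_d$ a common weight so large that the weight filtration is multiplicative. Let $\cP_k$ be the space of elements of weight less than $k$. For $k$ and $\varepsilon>0$, to be fixed in Section~\ref{sec:curves}, a \emph{system} is a map $F:Y\to\A^N$ with
\[F_l\in\varepsilon\pi_l^k+\cP_k\qquad(l=1,\ldots,N).\]
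Let $\phi_1=1,\ldots,\phi_D$, with $D=dk^N$, be the elements $\pi^\alpha e_j$ with all $\alpha_l<k$. Comparing leading terms shows that they form a basis of $\R[Y]$ over $\R[F]$. So they form a basis of $\R[Y]/(F)$, and the structure constants are polynomial in $F$. In particular, every system has $D$ zeros counted with multiplicity. The \emph{sign} of a simple real zero is the sign of the Jacobian determinant there.

\section{A cubical model of the real part}\label{sec:cube}
Let $\cK$ be the set of $b\in[-1,1]^f$ such that $\max_ab_a=1$ and $\{a:b_a>-1\}$ is a simplex of the triangulation. It is a union of faces of the cube and is homeomorphic to $M$. Let $\cV\subset\{\pm1\}^f$ be its set of vertices. Put
\[T=[-3,3]^f\times[-3,3]\times[-3,3]^{2n+6}\ni t=(t',t'',t''').\]
For $v\in\cV$ and $1\leq a\leq f$ define
\begin{gather*}
\rho_{v,a}(t)=\max\Big\{10|t'_a|,\ 10\operatorname{dist}_\infty(t',\cK),\ \max_{a'}(-10v_{a'}t'_{a'}-3),\ |t''|\Big\}-1,\\
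r_{v,a}=\tfrac12\min\{1,\max\{0,\rho_{v,a}\}\},\qquad\gamma_{v,a}=1-r_{v,a}^2\in[\tfrac34,1].
\end{gather*}
The \emph{cell} of $v$ over $t$ is the box of all $b\in\R^f$ with $v_ab_a\geq0$ and $|b_a^2-1|\leq\gamma_{v,a}(t)$ for all $a$. It has distance $r_{v,a}$ from the wall $b_a=0$. Let $R\subset T\times\R^f$ be the union of all cells. For $t''>2$ the cells are disjoint and all $\gamma_{v,a}$ equal $\frac34$. Cells approach each other only in symmetric clusters:

\begin{enumerate}[label=($*$)]
\item Let $J\neq\emptyset$ and $\rho_{v,a}(t)<1$ for all $a\in J$. Then the cube through $v$ with directions $J$ lies in $\cK$, indeed in every face of $\cK$ at distance less than $\frac15$ from $t'$. All its vertices $v'$ satisfy $\rho_{v',a}(t)=\rho_{v,a}(t)$ for every $a$.
\end{enumerate}
To see this, note that a point $b\in\cK$ with $|b-t'|_\infty<\frac15$ exists, and that any such point has $|b_a|<\frac25$ for $a\in J$ and $v_ab_a>-\frac7{10}$ for all $a$. Moreover, the terms $\pm10t'_a-3$ with $a\in J$ are negative and do not affect the maximum.

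\begin{lem}\label{lem:thick}
There are a smooth submersion $\xi$ from a neighbourhood of $R$ to $M$, a section $\sigma_0:M\to\operatorname{int}R$, and a vector field $\Theta_0$ tangent to the fibers of $\xi$, such that:
\begin{enumerate}
\item $\Theta_0$ points into $R$, attracts $R$ to $\sigma_0(M)$, and is the inward radial field in a tubular neighbourhood of $\sigma_0(M)$;
\item for each $j$ there are an edge $\{v,v'\}$ of $\cK$ and a point $t\in\operatorname{int}T$ with $t''>2$ at which $\xi(\cdot,v)$ and $\xi(\cdot,v')$ are submersions with value $x_j$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $(t,b)$ lie in the cell of $v$, and let $J=\{a:b_a=0\}$. Let $t^*=(b^*,0,0)$, where $b^*$ is the centre of the cube through $v$ with directions $J$. By $(*)$, the conditions on the $b_a$ with $a\in J$ read $|b_a|\geq\rho_{v,a}/2$ near $(t,b)$. For these $a$, the function $\rho_{v,a}+1$ is locally built by maxima and minima from convex functions which are $\leq0$ at $t^*$. Hence it decreases at a definite rate in the direction $t^*-t$ wherever $\rho_{v,a}$ is close to $0$. If we also move the other $b_a$ rapidly towards $v_a$, we get a vector pointing into $R$. A partition of unity gives a vector field pointing into $R$. Smoothing its entrance time function yields a compact smooth domain $R'\subset\operatorname{int}R$, with boundary transverse to the field, such that $R\setminus R'$ is a collar formed by flow lines.

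Map $(t,b)\in R$ to the point $\beta$ with $\beta_a=\operatorname{sign}(b_a)\min\{1,2|b_a|\}$. By $(*)$ this is a map onto $\cK$. Let $J=\{a:|\beta_a|<1\}$. The fiber over $\beta$ is a family of boxes over the set $\{t:\rho_{v,a}(t)\leq|\beta_a|\text{ for }a\in J\}$, which is star-shaped about the corresponding $t^*$. A surjection of compact polyhedra with contractible fibers is a simple homotopy equivalence \cite{Cha}. So we can embed $M$ in the interior of $R'$ by a simple homotopy equivalence $\sigma_0$.

The codimension of $\sigma_0(M)$ is at least $3$. Since $R$ has the factor $[-3,3]^{2n+6}$, the inclusion $\partial R'\subset R'$ induces a bijection on components and isomorphisms on fundamental groups. So the complement of a tubular neighbourhood of $\sigma_0(M)$ in $R'$ is an $s$-cobordism, hence a product; this is the usual uniqueness of thickenings \cite{Wal}. Thus $R'$ is a disc bundle over $M$. Patch its inward radial field with the field on the collar, and extend the bundle projection along flow lines. This gives (1). Property (2) is achieved by a diffeomorphism supported in $\operatorname{int}R$, which moves finitely many points together with a tangent $n$-plane at each.
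\end{proof}

\section{Convex families of curves}\label{sec:curves}
We now build a region $\Omega\subset T\times Y(\R)\times\R$ and sweep it out by curves in $Y\times\A^1$. The last coordinate is called $w$. Constants are chosen in the order in which they appear.

\subsection*{The main part}
Using a Riemannian metric and a parallelization of $M$, put
\[(H_1,\ldots,H_n)=C\exp_x^{-1}\xi(t,b)\in\R^n,\qquad H_{n+a}=b_a^2-1,\]
for $x$ near $\xi(t,b)$. Put $\gamma_l=\frac34$ for $l\leq n$, and $\gamma_{n+a}=\gamma_{v,a}$ on the cell of $v$. Let $\Omega_0\subset T\times Y(\R)$ be given by $(t,b)\in R$ and $|H_l|\leq\frac34$ for $l\leq n$. For large $C$, the set $\Omega_0$ is contractible over $M$. Indeed, add to $\Theta_0$ a horizontal field of size $O(1/C)$ along which $\dot H_l=-H_l$ for $l\leq n$, using a metric connection near $\sigma_0(M)$.

The functions $P_l=\sqrt{1+H_l}$ for $l\leq n$ and $P_{n+a}=b_a$ are coordinates on $Y(\R)$ near each \emph{slice} $t=\mathrm{const}$, and $H_l=P_l^2-1$ for all $l$. A slice is again a union of \emph{cells}, each of which $H$ maps homeomorphically onto $\prod[-\gamma_l,\gamma_l]$. We will repeatedly replace $P$ by a $C^\infty$-close map. The region is then moved so that its description in the coordinates $P$ stays the same, and $H_l$ still means $P_l^2-1$. This preserves contractibility over $M$.

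Fix a small $\varrho<\frac1{10}$. The \emph{enlarged slice} is the closed $\varrho$-neighbourhood of the slice for the maximum norm in $P$. By $(*)$, each of its components is a box containing $2^j$ cells for some $j$, all with the same $\gamma$. For a constant $g$ with $|g_l|\leq\gamma_l$, the map $H-g$ has $2^j$ zeros in this box, counted with multiplicity, and all lie in the slice. The total multiplicity of real zeros is upper semicontinuous in the $C^\infty$-topology, by Malgrange's preparation theorem \cite[Ch.~IV]{GG}. Hence there are $\delta>0$ and $\nu\geq2$, depending only on $N$ and $\varrho$, with the following property. Here $\|dg\|$ denotes the maximum, over the enlarged slice, of the derivatives of $g$ with respect to $P$ of orders $1,\ldots,\nu$.

\begin{enumerate}[label=(M)]
\item If $|g_l|\leq\gamma_l$ on the slice and $\|dg\|\leq\delta$, then in each of these boxes the zeros of $H-g$ have total multiplicity at most the number of cells.
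\end{enumerate}

For $(t,z)\in\Omega_0$ consider the functions
\[z'\longmapsto\frac{\gamma_l(t,z')}{\gamma_l(t,z)}\,H_l(t,z)\,(1-\kappa|z'-z|^2),\]
with $\kappa>0$ so small that the last factor is positive and $\|d(\cdot)\|<\delta/2$. Let $\chi_0$ be smooth with $\chi_0(u)+\chi_0(-u)=1$ and $\chi_0=1$ on $[\frac14,\infty)$. By $(*)$ we have $\gamma_{n+a}=\sum_v\gamma_{v,a}(t)\prod_{a'}\chi_0(v_{a'}b_{a'})$ on the enlarged slice. So all these functions lie in a bounded subset of one finite-dimensional space of smooth functions. For large $k$ they can be approximated closely by elements of $\cP_k$ with the same $1$-jet at $z$. We obtain the following, also for all nearby $P$.

\begin{enumerate}[label=(P)]
\item For each $(t,z)\in\Omega_0$ there is $\Gamma\in\cP_k^N$ with $\Gamma(z)=H(t,z)$, $d\Gamma(z)=0$, $\|d\Gamma\|<\delta$, and $|\Gamma_l|<\gamma_l$ on the rest of the slice. If $|H_l(t,z)|=\gamma_l$, then $|\Gamma_l|$ has a nondegenerate maximum at $z$.
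\end{enumerate}

Approximate $H_1,\ldots,H_n$ by polynomials. Fix $k\geq3$ such that (P) holds and $k^N\geq2|\cV|$, and such that $\cP_k$ contains all $H_l(t,\cdot)$ and all quadratic polynomials and interpolates $1$-jets at any $|\cV|$ distinct points. Finally replace $H_l$ by $H_l+\varepsilon\pi_l^k$, with $\varepsilon$ small. This is again a small change of $P$, because $1+H_{n+a}$ becomes $b_a^2(1+\varepsilon b_a^{k-2})$. Now $F_t=H(t,\cdot)$ is a system. Its zero in a cell is the \emph{centre} of the cell.

\subsection*{The tubes}
Let $q$ be a monic polynomial of degree $k$ with simple real roots close to $0$, and put $F^*=(\varepsilon q(\pi_l))_l$. By Lemma~\ref{lem:model}, this system has $D$ simple real zeros $z_1,\ldots,z_D$. They lie near the points $(x_j,0)$, and near each of these there are at least $|\cV|$ of either sign. Centres of adjacent cells have opposite signs. By Lemma~\ref{lem:thick}(2) we can therefore choose distinct points $t^1,\ldots,t^D\in\operatorname{int}T$ with $t''>2$, and vertices $v^i$, such that the centre of the cell of $v^i$ over $t^i$ has the same sign and the same $X$-coordinate as $z_i$.

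Let $I\subset\pp^1(\R)$ be the arc from $7$ through $\infty$ to $-1$. Choose a smooth family of systems $F^0(t,w)$ on $T\times\pp^1(\R)$ as follows.
\begin{enumerate}[label=(\alph*)]
\item $F^0=F_t$ for $-1\leq w\leq1.1$, and $F^0=F^*$ for $2\leq w\leq7$.
\item Let $t$ be near $t^i$. On $[1.1,1.2]$ the family passes from $F_t$ to $F_{t^i}$ by convex combinations. On $[1.2,2]$ it is independent of $t$ and has a simple zero which runs from the centre of the cell of $v^i$ to $z_i$, with constant $X$-coordinate. Let $\beta_i(w)$ be the $b$-coordinate of this zero, extended by constants.
\item On $I$ there are $|\cV|$ distinct simple real zeros, smooth in $(t,w)$. At $w=-1$ they are the centres of the cells, and at $w=7$ they are certain fixed $z_i$.
\end{enumerate}
Such a family exists. Systems with at most $|\cV|$ marked simple real zeros form an affine bundle over the space of distinct points of $Y(\R)$ with invertible Jacobian matrices. A component of the latter space is determined by the signs and by the components of $M$ involved, and $T$ is contractible.

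Choose a smooth $\lambda(w)>0$ with $\lambda=1$ for $w\leq1$ and $\lambda'<0$ for $w>1$, such that $\lambda(1.2)$ is small and $-\lambda'/\lambda$ is large on $[1.2,2]$. Put $H=F^0/\lambda$. Let $r_i(t)<1$ be a strictly increasing piecewise linear function of $|t-t^i|$ which is negative at $t^i$ and reaches $\frac34$ very close to $t^i$. The $i$-th \emph{tube} consists of all $(t,z,w)$ with
\[1\leq w\leq6,\qquad|w-\tfrac32|\geq r_i(t),\]
and with $z$ in the component of $\{|H|_\infty\leq\frac34\}$ around the zero that leads from the cell of $v^i$ to $z_i$. So over $t$ the tube is attached to the main part when $r_i(t)\leq0$, and otherwise it has a gap centred at $w=\frac32$. The slices of the tubes are again called cells. On them $\gamma_l=\frac34$, and $P$ extends to them by continuity as a coordinate system with $H_l=P_l^2-1$. Let
\[\Omega=(\Omega_0\times[0,1])\cup\text{tubes},\]
and define $\Omega^+$ in the same way, with $[-1,1]$ in place of $[0,1]$ and $7$ in place of $6$.

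\begin{lem}\label{lem:contr}
The set $\Omega$ is contractible over $M$.
\end{lem}
\begin{proof}
On the part $w>1$ of the $i$-th tube take the field
\[\dot x=0,\qquad\dot w=-1,\qquad\dot b=-\beta_i'(w),\qquad\dot t=-h(w)(t-t^i),\]
where $h\geq0$ vanishes for $w\leq1.3$ and is large for $w\geq1.4$. It points inwards for the conditions on $(t,w)$. The derivative of $F^0$ along it vanishes outside $[1.1,2]$. It is $O(|t-t^i|)$ on $[1.1,1.2]$ and $O(|F^0|)$ on $[1.2,2]$. By the choice of $\lambda$ and $r_i$, the function $|H_l|$ therefore decreases strictly where it equals $\frac34$.

On $\Omega_0\times[0,1]$ take $(\frac12-w)\partial_w+h_0(w)\Theta$, where $\Theta$ is the field of $\Omega_0$, and $h_0>0$ equals $1$ near $\frac12$. If $h_0(1)$ is small, this field points into $\Omega$ at $w=1$, hence also slightly above. There we patch the two fields by convex combinations.
\end{proof}

\subsection*{The curves}
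Let $\cF$ be the affine space of families $F(w)$ of systems whose coefficients are polynomials of a fixed large degree in the circle coordinates $\frac{1-w^2}{1+w^2}$ and $\frac{2w}{1+w^2}$. Fix $\delta'>0$ so small that the zeros in (c) persist, with their ends inside the same cells, when $F^0|_I$ is changed by at most $2\delta'$. We will replace $P$ and $\lambda$ by close polynomial approximations, and $F^0$ by a close polynomial map $T\to\cF$. For $F\in\cF$ put
\[g=H-F/\lambda .\]
Let $\cC$ be the set of $(t,F)\in T\times\cF$ such that
\begin{enumerate}[label=(C\arabic*)]
\item $|g_l|\leq\gamma_l$ on all slices of $\Omega^+$ over $t$;
\item $\|dg\|\leq\delta$ for all these slices;
\item $|F(w)-F^0(t,w)|\leq\delta'$ for $w\in I$.
\end{enumerate}
This set is compact and semialgebraic. Its fibers over $T$ are convex, and $F^0(t)$ satisfies all conditions strictly. Hence so does a general point of $\cC$. Let $\cY$ be the variety $\{(t,F,z,w):F(w)(z)=0\}$, with $w\in\A^1\setminus\{\pm i\}$. Let $\Omega_1\subset\cY(\R)$ be given by $(t,F)\in\cC$ and $(t,z,w)\in\Omega$.

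\begin{prop}\label{prop:curves}
For suitable approximations, $X\succeq(\cY,\Omega_1)$.
\end{prop}
\begin{proof}
By Lemmas~\ref{lem:flow} and \ref{lem:contr}, $X$ is $\succeq$ the region $\Omega$. The variety $\cY$ is an affine bundle over the space of $(t,z,w)$, and $\Omega_1\to\Omega$ has convex fibers. By Proposition~\ref{prop:rules}(3) it suffices to find a rational section which is generically interior.

Let $\omega=(t,z,w)\in\Omega$ and let $E$ be a smooth family of systems on $\pp^1(\R)$. Add to $E$ affine functions of the coordinates of $Y$ and of the circle, so that $g$ acquires at $(z,w)$ the $1$-jet of the constant $H(\omega)$. Call the result $E_\omega$; it vanishes at $(z,w)$. The correction can be chosen affine in $E$ and zero when it is not needed. For algebraic data it is regular in $\omega$. Call $E$ \emph{good} at $\omega$ if $E_\omega$ satisfies (C1)--(C3), strictly except for (C1) at $\omega$, and if this remains true for all nearby $\omega,E,P,\lambda,F^0$. Goodness is open, and convex in $E$.

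For the smooth data there is a good $E$ at every $\omega$. If $w\leq1$, take $\Gamma$ from (P). If $w>1$, take $\Gamma(z')=H(\omega)(1-\kappa'|z'-z|^2)$ with $\kappa'>0$ small. Let $\chi\geq0$ be a bump function with small support and a unique, nondegenerate maximum $\chi(w)=1$. Then $E=F^0(t)-\lambda\chi\Gamma$ has $g=\chi\Gamma$, and all inequalities are strict away from $\omega$. If $|H_l(\omega)|=\gamma_l$, then $|g_l|$ has a nondegenerate maximum at $(z,w)$. After a perturbation, the jet condition places this maximum at the new point $\omega$, with value $|H_l(\omega)|\leq\gamma_l$. Since $\gamma_l$ locally depends only on $t$, condition (C1) persists. So $E$ is good.

By compactness, finitely many $E$ suffice. Choose the approximations so close, and the degree in $\cF$ so large, that there is a good $E\in\cF$ at every point. Remark~\ref{rem:SW} gives a polynomial map $\omega\mapsto E(\omega)$ with good values, and $\omega\mapsto E(\omega)_\omega$ is the required section.
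\end{proof}

\begin{lem}\label{lem:cycle}
Let $(t,F)\in\cC$. For $w\in[-1,1]$, the zeros of $F(w)$ in the slice of $\Omega^+$, with their multiplicities, form a cycle of degree $|\cV|$ which is continuous in $(t,F,w)$. Each cell of a tube, and each cell with $t''>2$, contains exactly one zero, which is simple. If {\rm(C1)} is strict, the same holds for every cell, and the zero is interior.
\end{lem}
\begin{proof}
By (C1) and Brouwer's fixed point theorem, the equation $H=g$ has a solution in each cell, which is interior if (C1) is strict. In the strict case (M) shows that there are no further zeros. Every point of $\cC$ is a limit of strict ones, so the degree is always at least the number of cells, and by (M) it is equal to it. A limit of such cycles is contained in the cycle of the limit and has the same degree. This gives continuity.
\end{proof}

\section{Convex families of totally real divisors}\label{sec:div}
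For $s=(t,F)\in\cC$ let $\cY_s$ be the curve $F=0$. By Lemma~\ref{lem:cycle}, the fiber of $\Omega_1$ over $s$ is the union of the following real arcs.
\begin{itemize}
\item For each $v\in\cV$ there is a \emph{short arc of the first kind} over an interval $[0,\tau]$, with $1\leq\tau\leq\frac32$. Here $\tau=1$ unless $v=v^i$ and $t$ is near $t^i$. These arcs may touch each other, but only if $t''\leq2$.
\item For each $i$ there is a \emph{short arc of the second kind} over $[3-\tau,3]$, with $\tau=\frac32-\max\{0,r_i(t)\}>\frac12$. If $r_i(t)\leq0$, it continues the arc of $v^i$ at $w=\frac32$.
\item For each $i$ there is a \emph{long arc} over $[3,6]$, continuing the previous one.
\end{itemize}
The long arcs contain \emph{all} complex points of $\cY_s$ over $[3,6]$. We parametrise the short arcs by $c\in[0,1]$, through $w=c\tau$ and $w=3-c\tau$ respectively. The points with parameter $c$ form a Cartier divisor $Z_{s,c}$ of degree $\ell=|\cV|+D$. Locally it is a fiber of $w$, counted twice at $w=\frac32$.

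The structure constants of the basis $\phi_j$ are rational functions of $w$ whose only poles are at $\pm i$, of order at most some $\mu$. So
\[\cA_s=\mathcal O_{\pp^1}\oplus\bigoplus_{j>1}\mathcal O_{\pp^1}\big(-\mu[i]-\mu[-i]\big)\phi_j\]
is a sheaf of algebras on $\pp^1$ which extends $\cY_s$. The space $\cQ_m=H^0(\cA_s(m[\infty]))$ is a space of polynomials in $(z,w)$ independent of $s$. The norm of $Q\in\cQ_m$ is a polynomial in $w$ of degree at most $mD$. Hence $Q$ has at most $mD$ zeros on $\cY_s$, counted with multiplicity, unless it vanishes on a whole long arc.

\begin{lem}\label{lem:szego}
For large $m$ there are $A_{s,c}\in\cQ_{m-1}$ and $B_{s,c}\in\cQ_m$, continuous on $\cC\times[0,1]$, such that:
\begin{enumerate}
\item both vanish on the scheme $Z_{s,c}$;
\item $B$ has $mD-\ell$ simple zeros on the long arcs over $(4,5)$, and $A\cdot dB/dw>0$ at each of them.
\end{enumerate}
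In particular, the remaining zeros of $B$ form exactly the divisor $Z_{s,c}$.
\end{lem}
\begin{proof}
The map $w=\frac92+\frac14(\zeta+\zeta^{-1})$ sends the unit disc onto $\pp^1(\C)\setminus[4,5]$. Pull $\cA_s$ back to a slightly larger disc, where it has the basis consisting of $1$ and the $\zeta^{2\mu}(1+w^2)^\mu\phi_j$ with $j>1$.

We first construct a generator of the ideal of $Z_{s,c}$ on the closed disc. Follow each point of the second kind along its arc to $w=4$. Follow the points of the first kind down to $w=-1$, then along $I$ by (c) and (C3), and then along the tubes from $w=7$ to $w=5$. They can be followed together when all $\tau=1$, and separately when $t''>2$. Each path is a real segment from some $\zeta_0$ to some $\zeta_1$, which we take slightly outside the unit circle. By Lemma~\ref{lem:cycle}, the points being followed define a continuous, hence analytic, family of idempotents $\iota(\zeta)$. Integrating coefficientwise, form
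\[\exp\Big(-\int_{\zeta_0}^{\zeta_1}\frac{\iota(\zeta')}{\zeta'-\zeta}\,d\zeta'\Big).\]
This is a holomorphic unit away from the segment. Near the segment it is a holomorphic unit times $1-\iota+\iota\,\frac{\zeta_0-\zeta}{\zeta_1-\zeta}$. The product $a(\zeta)$ over all paths is therefore holomorphic near the closed disc, has real Taylor coefficients, and generates the ideal of $Z_{s,c}$. It does not depend on the grouping of the points, and it is continuous in $(s,c)$.

If $a'$ has real polynomial coordinates and $m$ is large, then
\[S_m(a')=\zeta^{-m}a'(\zeta)+\zeta^ma'(\zeta^{-1})\]
lies in $\cQ_m$. Moreover $\zeta^mS_m(a')\to a'$ near $Z_{s,c}$ as $m\to\infty$. The algebras of the $Z_{s,c}$ form a vector bundle of rank $\ell$ on $\cC\times[0,1]$, onto which the $a'$ of some fixed degree surject. Truncate the Taylor series of $a$ and add a small correction of this fixed degree. For all large $m$ we obtain $a_m$, continuous in $(s,c)$, of degree independent of $m$ and as close to $a$ as we wish, such that $S_m(a_m)$ vanishes on $Z_{s,c}$. Put $B=S_m(a_m)$ and $A=S_{m-1}(a_{m-1})$.

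On a long arc, with $\zeta=e^{i\theta}$ and $0\leq\theta\leq\pi$, we have $B=2|a_m|\cos\varphi$, where $\varphi=m\theta-\arg a_m$. For large $m$ we have $\varphi'>0$. So the number of zeros is $m$ minus the winding number of $a$ on this sheet over the unit circle. These winding numbers add up to the number $\ell$ of zeros of the norm of $a$ in the disc. Finally, $A=2|a_{m-1}|\cos(\varphi-\psi)$, where $\psi$ is $C^1$-close to $\theta$ and equals $\theta$ at $0$ and $\pi$. Thus $0<\psi<\pi$ in between. At a zero of $B$, both $A$ and $dB/dw$ have the sign of $\sin\varphi$.
\end{proof}

Fix a large $m$. For $u\in[3,6]$ put
\[Q_{c,u}=(w-u)\big(B_{s,c}-\varepsilon_0(w-u)A_{s,c}\big)\in\cQ_{m+1}.\]
For small $\varepsilon_0>0$ the second factor still has $mD-\ell$ simple zeros over $(4,5)$. Elsewhere it therefore has the same zero divisor and the same signs as $B_{s,c}$. We also require $\varepsilon_0|A|<|dB/dw|$ at the zeros of $B_{s,c}$ over $(4,5)$. At these zeros, $Q_{c,u}=-\varepsilon_0(w-u)^2A_{s,c}$. Fix $\eta\in(0,\frac12)$ such that $Q_{c',3}$ and $Q_{c',4}$ still have the sign of $-A_{s,c}$ there whenever $|c'-c|\leq2\eta$. Put $\hat c=\frac\eta2+(1-\eta)c$.

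Let $W_0$ be a function of $(s,c,z,w)$, continuous together with its derivatives in $(z,w)$, whose zeros on the arcs are simple and are exactly the zeros of $B_{s,\hat c}$ over $(4,5)$. One obtains it by patching $\pm B_{s,\hat c}$ on the long arcs with the constant $1$ for $w\leq3$. It will be replaced by a close polynomial approximation. Put $W=(w-\frac32)(w-3)W_0$. To $(s,c)$ we attach the following \emph{intervals}:
\begin{itemize}
\item on each short arc, the part with parameter in $[c-\eta,c+\eta]\cap[0,1]$;
\item on each long arc, the pieces into which the zeros of $W_0$ cut the part over $[3+\max\{0,c-\eta\},6]$.
\end{itemize}
There are $\ell+(mD-\ell)+D=(m+1)D$ intervals. An endpoint where one interval continues into the next is a \emph{junction}, and the others are \emph{free}. On the intervals, $W$ vanishes exactly at the junctions.

The function $Q_{\hat c,4}$ is nonzero at all endpoints and has opposite signs at the two ends of each interval. We call its signs the \emph{prescribed signs}. Define
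\begin{align*}
\Sigma&=\{(s,c,Q)\in\cC\times[0,1]\times\cQ_{m+1}:\ Q\text{ weakly has the prescribed signs}\},\\
\Omega_2&=\{(s,c,y):\ y\text{ lies on an interval of }(s,c)\},\\
\Omega_3&=\{(s,c,y,Q):\ (s,c,y)\in\Omega_2,\ (s,c,Q)\in\Sigma,\ Q(y)=0\}.
\end{align*}
These are regions in an affine space, in $\cY\times\A^1$, and in a vector bundle $\mathcal I$ over $\cY\times\A^1$ respectively.

\begin{lem}\label{lem:section}
For a suitable polynomial $W_0$, the projection $\Omega_3\to\Omega_2$ has a rational section which is generically interior.
\end{lem}
\begin{proof}
We proceed as in Proposition~\ref{prop:curves}. Consider pairs $(E,\alpha)$ with $\alpha\in\R$ and $E=Q+\sum a_lF_l$, where $Q\in\cQ_{m+1}$ and the $a_l$ are affine functions of $(z,w)$. Let $\omega=(s,c,y)\in\Omega_2$. Correct $E$ by $(1+w^2)^\mu$ times an affine function, linearly in $(E,\alpha)$ and only as needed, so that the result $E_\omega$ has the $1$-jet of
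\[\alpha\,W(y)\,(w-w(y))\]
at $y\in Y\times\A^1$. On $\cY_s$ it agrees with an element of $\cQ_{m+1}$ vanishing at $y$. Call $(E,\alpha)$ \emph{good} at $\omega$ if $E_\omega$ strictly has the prescribed sign at every endpoint other than $y$, and if this remains true for all nearby $\omega,E,\alpha,W_0$. By compactness and Remark~\ref{rem:SW}, it suffices to find a good pair at every $\omega$ for the original $W_0$.

Strict signs at endpoints other than $y$ are stable. If $y$ is itself an endpoint, the following conditions ensure stability near $y$.

\emph{Free endpoint.} Suppose that $\alpha W(y)(w-w(y))$ has the prescribed sign beyond the endpoint, and that the Hessian of $E_\omega$ in $z$ is definite of this sign. After a perturbation, all endpoints near $y$ have the same value of $w$, which lies at or beyond $w(y)$. Taylor's formula gives the prescribed sign at each of them other than $y$.

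\emph{Junction.} Here the arc is smooth with coordinate $w$; primes denote derivatives along it. Suppose that $E_\omega''(y)$ is nonzero and opposite to the prescribed sign, and that $\alpha W'(y)=2E_\omega''(y)$. After a perturbation, let $y$ be at distance $r$ from the nearby zero of $W$. The second zero of $E_\omega$ then lies on the other side, at distance about $3r$. The nearby endpoints either equal the zero of $W$, or lie on both sides of it at distances whose ratio is at most $2$. So they lie between the two zeros of $E_\omega$, where the sign is the prescribed one.

It remains to meet these conditions. Take
\[Q=Q_{\hat c,w(y)}\ \text{ if }w(y)>3,\qquad Q=Q_{0,3}\ \text{ if }w(y)=3,\qquad Q=Q_{c(y),4}\ \text{ if }w(y)<3,\]
where $c(y)$ is the parameter of $y$ on its short arc. Then $Q$ is a multiple of $w-w(y)$ in the local ring of $\cY_s$ at $y$, and it has the prescribed sign at each endpoint where it does not vanish. At a free endpoint $y$, the quotient $Q/(w-w(y))$ is a unit of the required sign. At a junction $y$, the function $Q$ has a double zero of the required sign. At a zero of $W_0$ this follows from $A\cdot dB/dw>0$ and the choice of $\varepsilon_0$. At $w=\frac32$ and $w=3$, the double zero is the limit of two simple zeros of some $Q_{c',u}$, and between these the sign is the prescribed one.

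At most $\ell$ endpoints are zeros of $Q$. Since $m$ is large, $\cQ_{m+1}$ interpolates $2$-jets on $\cY_s$ at these points and at $y$. Add to $Q$ a small multiple of an element which has the prescribed signs at those different from $y$. Choose its $2$-jet at $y$ to be $\pm|z-z(y)|^2$, with the prescribed sign, if $y$ is a free endpoint, and zero otherwise. Finally choose the $a_l$ so that this description of the $2$-jet at $y$ holds on $Y\times\A^1$, and not only modulo $F$. The number $\alpha$ is determined by the $1$-jet if $W(y)\neq0$, and by the junction condition otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
If the map exists, then $\R(X)$ is formally real, so $X$ has a smooth real point. Conversely, let $X$ be as in Lemma~\ref{lem:model}. We have $X\succeq(\cY,\Omega_1)$ by Proposition~\ref{prop:curves}.

The fibers of $\Omega_2\to\Omega_1$ are intervals. Extend $c(y)$ by $0$ to the long arcs. The continuous section $\frac\eta2+(1-\eta)c(y)$ stays at distance at least $\eta/2$ from the ends of the fibers, so it can be replaced by a polynomial one. The fibers of $\Omega_3\to\Omega_2$ are convex. By Lemma~\ref{lem:section} and two applications of Proposition~\ref{prop:rules}(3), we get $X\succeq(\mathcal I,\Omega_3)$.

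At a general point $(s,c,Q)$ of $\Sigma$, condition (C1) and all signs are strict. So the $(m+1)D$ intervals have disjoint interiors, and each interior contains a zero of $Q$. These are all the zeros of $Q$ on $\cY_s$. Thus the generically finite map which forgets $y$ has only real points over general points of $\Sigma$, and the preimage of $\Sigma$ is $\Omega_3$. By Proposition~\ref{prop:rules}(2), $X$ is $\succeq$ the region $\Sigma$.

Finally, each of the projections
\[\Sigma\to\cC\times[0,1]\to\cC\to T\to\pt\]
has convex fibers and an interior polynomial section. For the first one approximate $Q_{\hat c,4}$, and for the third one take $F^0$. Proposition~\ref{prop:rules}(3) and (1) give $X\succeq\pt$.
\end{proof}

\section{Hyperbolic hypersurfaces and an example}\label{sec:hyp}
A real-fibered morphism need not come from a hyperbolic embedding \cite{KS}. Birationally, one more variable closes this gap.

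\begin{prop}\label{prop:hyp}
If $X$ has a real-fibered rational map to $\pp^n$, then $X\times\pp^1$ is birational to a hyperbolic hypersurface in $\pp^{n+2}$.
\end{prop}
\begin{proof}
Multiply a primitive element of $\R(X)/\R(\pp^n)$ by a suitable form in $x=(x_0,\ldots,x_n)$. We obtain an element $y$, homogeneous of odd degree $k\geq3$ and integral over $\R[x]$. Let $\Phi(x,y)$ be its minimal polynomial. For real $x$, all roots of $\Phi(x,\cdot)$ are real and are $O(|x|^k)$. With new variables $s,u$ put
\[p=\prod_{j=1}^{(k-1)/2}(s^2-j^2|x|^2),\qquad h=(s-u)p-|x|^2\partial_sp,\qquad\Psi=\Phi(x,h/\epsilon).\]
The form $\Psi$ does not vanish at $(s,u,x)=(1,0,0)$. Let $u,x$ be real with $|x|=1$, and let $y$ be a root of $\Phi(x,\cdot)$. For small $\epsilon>0$, independent of $u$ and $x$, the polynomial $h-\epsilon y$ has the sign of $-\partial_sp$ at the $k-1$ roots of $p$. It is monic of degree $k$ in $s$, so it has $k$ real roots. Hence $\Psi=0$ is hyperbolic.

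The same signs show that $\Psi$ and $p$ have no common factor. Where $p\neq0$, the equation $h=\epsilon y$ can be solved for $u$. So the hypersurface is integral, with function field $\R(X)(s/x_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Combine Theorem~\ref{thm:A} and Proposition~\ref{prop:hyp}.
\end{proof}

Stabilisation is needed for surfaces too, even when rational maps are allowed.

\begin{ex}\label{ex:quartic}
Let $X\subset\pp^3$ be a smooth quartic whose complex Picard group is generated by the hyperplane class $h$ and whose real part is a sphere. It has no real-fibered morphism to $\pp^2$ \cite[Ex.~3.2]{KLM}. Suppose it had a real-fibered rational map. Over a Zariski open subset of $\A^2$ this map is finite and \'etale, and there $X(\R)$ is the preimage of $\R^2$. So the class of $X(\R)$ in $H^2(X(\C);\Z/2)$ vanishes on a Zariski open set. It is therefore a sum of classes of curves, and equals $0$ or $h$. But the square modulo $4$ of an integral class depends only on its reduction modulo $2$, and $[X(\R)]^2=-2$ while $h^2=4$. This is a contradiction. Nevertheless $X\times\pp^a$ is birational to a hyperbolic hypersurface for large $a$.
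\end{ex}

Our proof gives no bound on $a$, which leaves the following question.

\begin{qu}
Is $a=1$ always enough in Theorem~\ref{thm:A}?
\end{qu}

\end{document}
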